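\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation*}{Notation}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\title{Anti-canonical pairs in del Pezzo completions of the affine $3$-space}
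\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14R10; 14E30; 14J30}
\keywords{affine space, completions, del Pezzo fibrations, anti-canonical divisors.}

\begin{abstract}
We study completions of $\A^3$ into del Pezzo fibrations over $\PP^1$ whose boundary consists of a fiber and a horizontal prime divisor $B_h$. We show that every del Pezzo surface of degree at most $6$ with at most Du Val singularities occurs as a fiber, with $B_h$ cutting out any prescribed prime anti-canonical divisor in its smooth locus. In these degrees, the curves cut out by $B_h$ on the smooth fibers not contained in the boundary are exactly the reduced plane cubics other than the triangle. In degree $4$, one cannot always require in addition that $B_h$ be isotrivial. This answers a question of Dubouloz, Kishimoto and Nagaoka.
\end{abstract}

\maketitle

\section*{Introduction}

Completions of $\A^3$ into smooth Fano threefolds of Picard rank one are classified \cite{Fu93}, and del Pezzo fibrations are the next Mori fiber spaces among which to look for completions. We work over an algebraically closed field $k$ of characteristic zero. By a \emph{del Pezzo completion of degree $d$} we mean a Mori fiber space $\pi:X\to\PP^1$, where $X$ is a projective $\Q$-factorial terminal threefold and the general fiber is a del Pezzo surface of degree $d$, together with a horizontal prime divisor $B_h$ such that
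\[
X\setminus(B_h\cup B_f)\cong\A^3,\qquad\text{where } B_f=\pi^{-1}(\infty)_{\mathrm{red}}.
\]
Examples were given in \cite{DK17,DK18,DKP22,Nag19}. Write $X_c$ and $D_c$ for the scheme-theoretic fibers of $X$ and $B_h$ over a point $c$. If $d\leq6$, then $D_c$ is an anti-canonical divisor of $X_c$ for general $c$. We say that the completion \emph{realizes} a pair $(S,D)$ if $(S,D)\cong(X_c,D_c)$ for some closed point $c\neq\infty$.

Dubouloz, Kishimoto and Nagaoka \cite[Theorems A and B]{DKN24} proved that in each degree $d\leq6$, every smooth del Pezzo surface occurs as some $X_c$ and every integral plane cubic occurs as some $D_c$. They prescribe the surface and the curve simultaneously when $d\leq3$, and for a general curve when $d=4$. Our first result does so in all these degrees, without genericity assumption, and allows singular surfaces.

\begin{thmA}
Let $S$ be a del Pezzo surface of degree $d\leq6$ with at most Du Val singularities and let $D$ be a prime anti-canonical divisor contained in the smooth locus of $S$. Then $(S,D)$ is realized by a del Pezzo completion of degree $d$.
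\end{thmA}

Such a divisor $D$ always exists, so every Du Val del Pezzo surface of degree at most $6$ is a fiber of a del Pezzo completion.

Reducible curves $D_c$ are not treated in \cite{DKN24}. A reduced reducible anti-canonical divisor on a smooth del Pezzo surface is a cycle of $n$ smooth rational curves (type $\mathrm{I}_n$), a pair of tangent ones (type $\mathrm{III}$) or a triple of concurrent ones (type $\mathrm{IV}$). Our second result removes the integrality hypothesis from \cite[Theorem B]{DKN24}.

\begin{thmB}
A curve is isomorphic to $D$ for some pair $(S,D)$ with $S$ smooth which is realized in degree $d\leq 6$ if and only if it is a reduced plane cubic other than a triangle. More precisely:

a) For such a pair, $D$ is integral, or of type $\mathrm{I}_2$ with $d\geq2$, or of type $\mathrm{III}$ with $d\in\{2,4,6\}$, or of type $\mathrm{IV}$ with $d\in\{3,6\}$.

b) Type $\mathrm{I}_2$ occurs for every $2\leq d\leq6$, type $\mathrm{III}$ for $d=4,6$, and type $\mathrm{IV}$ for $d=6$.
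\end{thmB}

We do not know whether type $\mathrm{III}$ occurs for $d=2$, or type $\mathrm{IV}$ for $d=3$. These two cases cannot be excluded by topological arguments, see Remark \ref{rem:KR}.

The question raised in \cite[\S2.2]{DKN24} is whether every pair of degree $4$, with $S$ smooth and $D$ prime, is realized by a completion in which the general fibers of $B_h\to\PP^1$ are also isomorphic to $D$. The answer is negative. Every smooth del Pezzo surface of degree $4$ can be written as $\{\sum x_i^2=\sum a_ix_i^2=0\}\subset\PP^4$, and the counterexamples come from the five curves $\{x_i=0\}$, which we call \emph{diagonal}.

\begin{thmC}
Let $D$ be a prime anti-canonical divisor on a smooth del Pezzo surface $S$ of degree $4$. If $D$ is not diagonal, or if $j(D)=1728$, then $(S,D)$ is realized by a del Pezzo completion with $D_t\cong D$ for general $t$. If $D$ is diagonal and $j(D)\neq0,1728$, then there is no such completion.
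\end{thmC}

The only case which Theorem C leaves undecided is that of a diagonal curve with $j(D)=0$.

We construct families over $\A^1$ and fill in the fiber at infinity by a relative Minimal Model Program (MMP), following the method of \cite{DK17,DKP22,DKN24}. This reduction is made in Section 1. Section 2 proves Theorem A for $d\leq5$. Its main new ingredient is a Pfaffian threefold with a point of index two, which realizes the diagonal curves. Section 3 treats the case $d=6$ by means of a Sarkisov link due to Fukuoka. Sections 4 and 5 contain the proofs of Theorems B and C. The obstructions there come from comparing the integral cohomology of $X$ with that of its boundary, a classical tool which is applied to smooth del Pezzo fibrations in \cite{Nag19}.

\section{Del Pezzo completions from families over the affine line}

\begin{notation*}
We put $\A^1=\PP^1\setminus\{\infty\}=\mathrm{Spec}(k[t])$ and, for a del Pezzo completion, $X^\circ=\pi^{-1}(\A^1)$, $B^\circ=B_h\cap X^\circ$ and $V=X^\circ\setminus B^\circ$. We always assume that $d\leq6$. The group $\Cl(X^\circ)$ is generated by $B^\circ$ and the canonical class of a smooth fiber is primitive, so that $B^\circ\sim-K_{X^\circ}$. We refer to \cite{KM98} for the MMP and to \cite[Chapter 8]{Dol12} for del Pezzo surfaces and their anti-canonical models.
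\end{notation*}

\subsection{The fiber at infinity}

\begin{lem}\label{lem:extend}
Let $X^\circ$ be a terminal threefold, projective over $\A^1$, whose general fiber is a del Pezzo surface. Let $B^\circ\subset X^\circ$ be a prime divisor with complement isomorphic to $\A^3$. Then $(X^\circ,B^\circ)$ is the part over $\A^1$ of a del Pezzo completion.
\end{lem}

\begin{proof}
Since $B^\circ$ generates $\Cl(X^\circ)$, it is $\Q$-Cartier and relatively ample, and $X^\circ$ is $\Q$-factorial. The singularities of $X^\circ$ are isolated, so there is a projective extension $Y\to\PP^1$ with $Y$ smooth along $Y_\infty$. The group $\Cl(Y)$ is generated by the closure of $B^\circ$ and the components of $Y_\infty$. Hence all curves in fibers over $\A^1$ are numerically proportional. As these curves cover $X^\circ$, no birational step of an MMP over $\PP^1$ contracts one of them, and the final contraction of fiber type contracts all of them. So the MMP is an isomorphism over $\A^1$ and ends with a Mori fiber space over $\PP^1$.
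\end{proof}

In most of our constructions, $X^\circ$ is given by equations which force all its components to have dimension at least $3$, and $B^\circ$ is a surface cut out by a coordinate $w$. Then $V=\{w\neq0\}$ is dense. If $B^\circ$ is Cartier at a point, then $X^\circ$ is smooth there as soon as either $B^\circ$ or the fiber through that point is a smooth surface there.

\subsection{Elimination of variables}

The following fact on affine modifications is well known, compare \cite{KZ99}.

\begin{lem}\label{lem:A3}
Let $F\in k[s,x,y]$ be such that $F(0,x,y)$ is a variable of $k[x,y]$. Then for every $n\geq0$, the hypersurface $\{s^nt=F\}\subset\A^4$ is isomorphic to $\A^3$.
\end{lem}

\begin{proof}
We may assume that $F=y+sG$ and $n\geq1$. On the hypersurface we have $y=sy_1$, where $y_1=s^{n-1}t-G$. So it is isomorphic to $\{s^{n-1}t=y_1+G(s,x,sy_1)\}$, and we conclude by induction on $n$.
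\end{proof}

Let $\Alt$ be the space of alternating $5\times5$ matrices $(m_{ij})$, with its standard basis $e_{ij}$, $i<j$. The five Pfaffians $m_{ij}m_{pq}-m_{ip}m_{jq}+m_{iq}m_{jp}$, $i<j<p<q$, define the Grassmannian $\G=\mathrm{Gr}(2,5)\subset\PP(\Alt)$. Where $m_{ij}$ is invertible, their ideal is generated by the three Pfaffians which involve $m_{ij}$. The tangent space of $\G$ at $e_{ij}$ is defined by the three entries $m_{pq}$ with $p,q\notin\{i,j\}$.

\section{Completions of degree at most $5$ with a prescribed pair}

In this section and the next, $(S,D)$ is a pair as in Theorem A. We consider $S$ in its anti-canonical model and write $D=S\cap\{w=0\}$.

\subsection{Completions obtained from pencils}\label{subsec:pencils}

We begin with the pencils of \cite[\S\S2.1, 2.2]{DKN24}, which work equally well for singular $S$. If $d=3,2,1$, then $S$ is a hypersurface $\{F=0\}$ of degree $e=3,4,6$ in the smooth locus of $\PP^3$, $\PP(1,1,1,2)$, $\PP(1,1,2,3)$ respectively. Put $X^\circ=\{F=tw^e\}$. Then $V\cong\A^3$ and $B^\circ=D\times\A^1$. All fibers are smooth along $D$ because $e\geq2$. So Lemma \ref{lem:extend} applies.

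\begin{defn}
A pair $(S,D)$ of degree $4$ is \emph{diagonal} if in suitable coordinates
\[
S=\Big\{\sum_{i=1}^4x_i^2=c_0w^2,\ \sum_{i=1}^4a_ix_i^2=c_1w^2\Big\}\subset\PP^4,
\]
with pairwise distinct $a_i$ and $(c_0,c_1)\neq(0,0)$.
\end{defn}

\begin{prop}\label{prop:nondiag}
Every non-diagonal pair of degree $4$ is realized by a completion with $B^\circ\cong D\times\A^1$.
\end{prop}

\begin{proof}
We claim that in suitable coordinates, $S$ lies on a quadric $Q_1=q(x_1,x_2,x_3)+wx_4$. It suffices to find a quadric containing $S$ and a smooth point $v$ of it at which its section by $\{w=0\}$ is singular. If $D$ has a singular point $v$, then some quadric in $\{w=0\}$ containing $D$ is singular at $v$. The corresponding quadric containing $S$ is smooth at $v$, because $S$ is. If $D$ is smooth, then diagonalizing its equations and completing squares gives
\begin{equation}\label{eq:normalform}
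S=\Big\{\sum x_i^2=c_0w^2,\ \sum a_ix_i^2+2w\sum b_ix_i=c_1w^2\Big\}.
\end{equation}
Since $S$ is not a cone and the pair is not diagonal, some $b_i$ is nonzero. The second equation minus $a_i$ times the first is then as required.

Now write $S=\{Q_1=Q_2=0\}$ and put $X^\circ=\{Q_1=0,\ Q_2=tw^2\}$. All fibers are smooth along $D$, and on $\{w=1\}$ the equations eliminate $x_4$ and $t$. So Lemma \ref{lem:extend} applies.
\end{proof}

\subsection{Completions realizing the diagonal pairs}

Let $a,b\in k$. Consider $\PP(1,1,1,1,1,2)$ with coordinates $x_1,x_2,y_1,y_2,w,z$ and put $g=bw^2-x_1^2$. Let $X^\circ_{a,b}\subset\PP(1,1,1,1,1,2)\times\A^1$ be defined by the Pfaffians of the alternating matrix with upper triangular part
\[
\begin{pmatrix}
t&x_1&x_2&-y_2\\
&x_2&ax_1+y_2&y_1\\
&&z&w^2\\
&&&g
\end{pmatrix}.
\]
Explicitly, the equations are
\begin{align}
tw^2&=x_1y_1+x_2y_2,\label{eq:P1}\\
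tg&=x_2y_1+(ax_1+y_2)y_2,\label{eq:P2}\\
tz&=x_1(ax_1+y_2)-x_2^2,\label{eq:P3}\\
zy_1&=(ax_1+y_2)w^2-x_2g,\label{eq:P4}\\
zy_2&=x_1g-x_2w^2.\label{eq:P5}
\end{align}
The variable $z$ is adjoined to the first two equations by the standard Kustin--Miller unprojection of the locus $\{t=y_1=y_2=0\}$.

\begin{prop}\label{prop:diag}
The threefold $X^\circ_{a,b}$, with $B^\circ=\{w=0\}$, extends to a del Pezzo completion of degree $4$. Every diagonal pair $(S,D)$ is realized by one of these completions. If $j(D)=1728$, then it is realized by one with $D_t\cong D$ for all $t\neq0,\infty$.
\end{prop}

\begin{proof}
The chart $\{w=1\}$ is defined by \eqref{eq:P1}, \eqref{eq:P4} and \eqref{eq:P5}. The first and the last eliminate $t$ and $x_2$, and \eqref{eq:P4} becomes
\[
y_2=zu+x_1(g^2-a),\qquad\text{where } u=y_1-gy_2 .
\]
Thus $V\cong\A^3$, with coordinates $x_1,z,u$.

For $z=1$, the equations \eqref{eq:P5}, \eqref{eq:P4} and \eqref{eq:P3} successively eliminate $y_2$, $y_1$ and $t$. So the chart $\{z\neq0\}$ is $\A^3_{(x_1,x_2,w)}/\{\pm1\}$, which is terminal.

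If $w=z=0$, then \eqref{eq:P5}, \eqref{eq:P3} and \eqref{eq:P2} give $x_1=x_2=y_2=0$. So the complement of the two charts is a section, contained in $\{y_1=1\}$. Along it, the defining equations \eqref{eq:P1}, \eqref{eq:P2} and \eqref{eq:P4} have differentials $dx_1$, $dx_2$ and $dz$ up to sign. Hence $X_{a,b}^\circ$ is a threefold whose only singularity is a point of type $\frac12(1,1,1)$, and $B^\circ$ is prime.

For $t\neq0$, the equation \eqref{eq:P3} eliminates $z$, and $X_t\subset\PP^4$ is the intersection of the quadrics \eqref{eq:P1} and \eqref{eq:P2}. So Lemma \ref{lem:extend} applies. The pencil of quadrics containing $X_t$ is
\[
y_1(x_2-\lambda x_1)+y_2^2+(ax_1-\lambda x_2)y_2+tx_1^2+t(\lambda-b)w^2,\qquad\lambda\in\PP^1 .
\]
The discriminant of its restriction to $\{w=0\}$ is a nonzero constant times $(\lambda^2-a)^2-4t$. When this polynomial has simple roots, $(X_t,D_t)$ is a diagonal pair.

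A diagonal pair is determined by the following data on its pencil of quadrics: the four members whose restriction to $\{w=0\}$ is singular, and the member which does not involve $w$. Any four distinct points of $\PP^1$ can be written as $\pm\alpha,\pm\beta$ in a suitable coordinate $\lambda$. They are then the roots of $(\lambda^2-a)^2-4t$ for some $a$ and some $t\neq0$. Replacing $\lambda$ by $\lambda^{-1}$ if necessary, we may assume that the fifth point is $b\neq\infty$. This proves the second assertion. If $j(D)=1728$, we can take $\beta^2=-\alpha^2$, that is, $a=0$. Then $j(D_t)=1728$ for all $t\neq0$.
\end{proof}

\subsection{Completions obtained from linear sections of $\mathrm{Gr}(2,5)$}\label{subsec:five}

Let
\[
\Lambda=\{m_{35}=0,\ m_{14}=m_{23},\ m_{15}=m_{24},\ m_{34}=-m_{25}\}\subset\Alt .
\]
The chart $\{m_{45}=1\}$ of $\G\cap\PP(\Lambda)$ is the affine plane parametrized by
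\[
(m_{25},m_{24},m_{23},m_{13},m_{12})=(x,\ y,\ x^2,\ xy,\ x^3-y^2),
\]
and its complement is supported on the line through $e_{12}$ and $e_{13}$. For a linear form $\ell$ on $\Lambda$, put $\Lambda_\ell=\ker\ell$ and $C_\ell=\G\cap\PP(\Lambda_\ell)$. We use the forms
\[
\ell=m_{12}+\alpha m_{25}+\beta m_{45}\qquad\text{and}\qquad\ell=m_{13}-m_{45}.
\]
In both cases $C_\ell$ is one-dimensional, hence an arithmetically Gorenstein quintic of arithmetic genus one. It is obtained by adding one point to $\{y^2=x^3+\alpha x+\beta\}$ or to $\{xy=1\}$. So the first form gives all elliptic curves (compare the Weierstrass models in \cite{Fis08}) and, for $\ell=m_{12}$, the cuspidal curve, with cusp at $e_{45}$. The second gives the nodal curve, with node at $e_{12}$.

\begin{lem}\label{lem:cells}
Let $N\in\Alt$ and let $\widehat\G\subset\Alt$ be the cone over $\G$.

a) If $N_{35}=1$, then $\widehat\G\cap(N+\Lambda)\cong\A^3$, with coordinates $m_{34}$, $m_{45}$ and $u=m_{13}+m_{23}m_{34}$. Moreover, $m_{23}=m_{45}u+p(m_{34})$ for some polynomial $p$.

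b) If $N_{12}=1$, then $\widehat\G\cap(N+\Lambda_{m_{12}}+ke_{35})\cong\A^3$.
\end{lem}

\begin{proof}
Each of the two affine subspaces is defined by prescribing the values of $m_{14}-m_{23}$, $m_{15}-m_{24}$ and $m_{25}+m_{34}$, together with $m_{35}=1$ in a) and $m_{12}=1$ in b). In a), one Pfaffian eliminates $m_{12}$ and the other two read
\[
m_{24}=m_{23}m_{45}+m_{25}m_{34},\qquad m_{14}=m_{13}m_{45}+m_{15}m_{34}.
\]
The first eliminates $m_{24}$, and the second then takes the stated form. In b), the equation $m_{34}=m_{13}m_{24}-m_{14}m_{23}$ eliminates $m_{34}$, hence $m_{25}$, and the other two eliminate $m_{35}$ and $m_{45}$. The remaining coordinates are $m_{13},m_{23},m_{24}$.
\end{proof}

\begin{prop}
Every pair of degree $5$ is realized by a completion with $B^\circ\cong D\times\A^1$.
\end{prop}

\begin{proof}
The automorphism group of $D$ acts transitively on the line bundles of degree $5$. So we may identify $D\subset\PP^4$ with one of the curves $C_\ell\subset\PP(\Lambda_\ell)$ listed above. By \cite{BE77}, the arithmetically Gorenstein surface $S\subset\PP^5$ is defined by the Pfaffians of an alternating $5\times5$ matrix of linear forms.

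We recall why two such matrices $M,M'$ defining $D$ are congruent. Under $M\mapsto AMA^{\top}$, the vector of signed Pfaffians is multiplied by $\det(A)(A^{\top})^{-1}$, so we may assume that the two vectors are proportional. The columns of each matrix form a basis of the linear syzygies of this vector. Hence $M'=MA=A^{\top}M$ for some $A\in\mathrm{GL}_5(k)$. Then $A^{\top}$ induces an endomorphism of $\mathrm{coker}(M)$, which is the ideal of $D$, and so $A$ is scalar.

It follows that $S$ is defined by the Pfaffians of $M+wN$, where $M$ ranges over $\Lambda_\ell$ and $N\in\Alt$ is fixed. We have $N\notin\Lambda_\ell$ because $S$ is not a cone. We claim that we may assume $N_{12}\neq0$ if $D$ is cuspidal and $N_{35}\neq0$ otherwise. For singular $D$, the description of the tangent spaces of $\G$ at $e_{45}$ and $e_{12}$ shows that this condition is equivalent to the smoothness of $S$ at the singular point of $D$.

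Suppose that $D$ is smooth. The translations by two generators of the $5$-torsion of its Jacobian lift to linear automorphisms of $\Lambda_\ell$. Their commutator is a primitive fifth root of unity $\zeta$, by non-degeneracy of the Weil pairing. By the previous paragraphs, these automorphisms are the restrictions of congruences by matrices $A_1,A_2$. The commutator of $A_1$ and $A_2$ multiplies the vector of Pfaffians by a scalar, so it is scalar, and it acts by $\zeta$ on all of $\Alt$. Taking determinants, we see that the $5$-dimensional space $\Alt/\Lambda_\ell$ has no nonzero proper subspace invariant under $A_1$ and $A_2$. Hence some transform of $N$ lies outside $\{m_{35}=0\}$. It defines an isomorphic pair, which proves the claim.

Rescale $w$ so that the relevant entry of $N$ equals $1$. Put $N'=e_{35}$ if $D$ is cuspidal, and choose $N'\in\Lambda\setminus\Lambda_\ell$ otherwise. Let $X^\circ\subset\PP^5\times\A^1$ be defined by the Pfaffians of $M+w(N+tN')$. Then $B^\circ=D\times\A^1$, and $V\cong\A^3$ by Lemma \ref{lem:cells}. The relevant entry of $N+tN'$ does not depend on $t$, so all fibers are smooth along $D$. We conclude by Lemma \ref{lem:extend}.
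\end{proof}

\section{Completions of degree $6$ with a prescribed pair}

\subsection{Links from quadric fibrations}

Let $Q\subset\PP^3\times\A^1$ be a family of irreducible quadrics with smooth total space, and let $G=Q\cap\{h=0\}$ be a smooth surface cut out by a coordinate $h$. Let $T\subset G$ be a smooth curve, finite of degree $3$ over $\A^1$. We assume that every singular fiber of $G$ is a pair of lines on which $T$ has degrees $1$ and $2$. Let $Y\to Q$ be the blow-up along $T$, with exceptional divisor $E$. Proper transforms are indicated by subscripts. The following link is due to Fukuoka \cite{Fuk17,Fuk18}, see also \cite[\S3]{DKN24}.

\begin{lem}\label{lem:link}
Let $Y\dashrightarrow Y^+$ be the Atiyah flop of the proper transforms of the lines on which $T$ has degree $2$. Then $Y^+$ is the blow-up along a section of a smooth threefold $X^\circ$, projective over $\A^1$, with exceptional divisor $G_{Y^+}$. The general fiber of $X^\circ$ is a del Pezzo surface of degree $6$. If the conic $G_c$ is smooth, then $X_c$ is obtained from the blow-up of $Q_c$ along $T_c$ by contracting the proper transform of $G_c$.
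\end{lem}

\begin{proof}
Let $H$ be the pull-back of $\OO(1)$, so that $G_Y\sim H-E$ and $-K_Y\sim H+G_Y$. The divisor $-K_Y$ is positive on the vertical curves not contained in $G_Y$. It has degree $1$ on the smooth fibers of $G_Y$, and degrees $1$ and $0$ on the two lines of a singular fiber. The lines of degree $0$ are $(-1)$-curves of $G_Y$ on which $G_Y$ has degree $-1$. So they have a projective Atiyah flop, which turns $G_Y$ into a $\PP^1$-bundle of degree $-1$ on its own fibers. The divisor $-K_{Y^+}+G_{Y^+}$ is relatively nef and big, and vanishes exactly on these fibers. It defines the required contraction. The last assertion holds because both blow-ups commute with restriction to the fiber over $c$.
\end{proof}

We use three families.

\smallskip
(N) Let $Q=\{xy+h^2+\alpha hw=tw^2\}$ and $T=\{h=0,\ w=1,\ y=r(x)\}$, where $\deg r=2$.

\smallskip
(C) Let $Q=\{x^2+y(w+h)=tw^2\}$ and $T=\{h=0,\ w=1,\ y=r(x)\}$, where $\deg r=3$.

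\smallskip
\noindent In both cases the assumptions hold. The only singular fiber of $G$ is $\{t=xy=0\}$ in (N). Put $R=Q\cap\{w=0\}$ and $B^\circ=R_{X^\circ}$. Since $R_Y$ is positive on the flopping curve, $R_{Y^+}$ contains the flopped curve. Since $R$ meets the fibers of $G$ away from $T$, the divisor $B^\circ$ contains the image of $G_{Y^+}$. Therefore
\[
X^\circ\setminus B^\circ\cong Y\setminus(R_Y\cup G_Y)\cong\{hu=y-r(x)\}\cong\A^3 .
\]
These families are versions in coordinates of the constructions of \cite[\S3.1]{DKN24}. The third family is that of \cite[\S3.2]{DKN24}.

\smallskip
(E) For $\alpha_3,\alpha_4,\alpha_6,\alpha_7\in k$, let
\begin{gather*}
Q=\{u_0u_3=u_1^2+\alpha_3u_1u_2+tu_2^2\},\qquad G=Q\cap\{u_1=0\},\\
R=Q\cap\{u_2u_3+u_0^2+u_2(\alpha_4u_0+\alpha_6u_1+\alpha_7u_2)=0\}.
\end{gather*}
It is shown in \emph{loc.\ cit.}\ that $G\cap R$ is the disjoint union of the section $[0:0:0:1]$ and a trisection $T$ satisfying our assumptions, and that the complement of $B^\circ=R_{X^\circ}$ in $X^\circ$ is isomorphic to $\A^3$.

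\smallskip
By Lemma \ref{lem:extend}, all these families extend to del Pezzo completions of degree $6$.

\subsection{Double projections and proof of Theorem A}

Let $(S,D)$ be a pair of degree $6$ and let $l,e_1,e_2,e_3$ be a standard basis of the Picard group of the minimal resolution $\tilde S$ of $S$. Let $O\in D$ be a point which lies on no $(-1)$-curve. The blow-up $S'$ of $\tilde S$ at $O$, with exceptional curve $e$, is a weak del Pezzo surface of degree $5$.

Put $A=-K_{S'}-e$. Every $(-1)$-curve of $S'$ meets $e$ at most once, and every $(-2)$-curve is disjoint from $e$ by the choice of $O$. So $A$ is nef, with $A^2=2$ and $-K_{S'}\cdot A=4$. It defines a birational morphism onto a normal quadric $\Sigma\subset\PP^3$. The induced morphism to the minimal resolution of $\Sigma$ consists of three blow-ups. Their exceptional classes are $\epsilon_i=l-e_i-e$, as these are the only exceptional classes orthogonal to $A$. Since $e\sim A-\sum\epsilon_i$, the image of $e$ is a smooth conic $\Gamma$, and the three centers lie on $\Gamma$ or its proper transforms. They form a divisor $Z$ of degree $3$ on $\Gamma$. Contracting the $(-2)$-curves of $S'$ gives
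\[
\mathrm{Bl}_OS\cong\mathrm{Bl}_Z\Sigma,
\]
with $e$ corresponding to the proper transform of $\Gamma$. Let $D'\subset\Sigma$ be the proper transform of $D$. By Lemma \ref{lem:link}, the next proposition completes the proof of Theorem A.

\begin{prop}
For a suitable point $O$, the quadruple $(\Sigma,\Gamma,Z,D')$ is isomorphic to a fiber $(Q_c,G_c,T_c,R_c)$ of a family of the form \textup{(N)}, \textup{(C)} or \textup{(E)}.
\end{prop}

\begin{proof}
Suppose that $D$ is singular and let $O$ be its singular point. It lies on no $(-1)$-curve, since these meet $D$ with multiplicity one. The proper transform of $D$ in $S'$ belongs to $|A|$. So $D'=\Sigma\cap\{w=0\}$ is a smooth conic disjoint from $Z$. It is transverse to $\Gamma=\Sigma\cap\{h=0\}$ if $D$ is nodal, and tangent to it if $D$ is cuspidal.

In the nodal case, completing squares and rescaling gives $\Sigma=\{xy+h^2+\alpha hw=cw^2\}$ with $c\neq0$. The divisor $Z$ on $\{xy=c\}$ is defined by a cubic polynomial in $x$ with nonzero constant term, which we scale to the form $xr(x)-c$. This is a fiber of (N). In the cuspidal case, the equation of $\Sigma$ can be written $x^2+y(\beta w+\beta'h)+q(w,h)$, and $\beta\beta'\neq0$ since both conics are smooth. Rescaling $w,h$ and translating $y$ gives $\Sigma=\{x^2+y(w+h)=cw^2\}$. Writing the cubic polynomial which defines $Z$ as $x^2+r(x)-c$, we obtain a fiber of (C).

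Now suppose that $D$ is smooth. There are $36$ points $O$ with $6O\sim-K_S|_D$. At most $6$ of them lie on a $(-1)$-curve, at most $12$ satisfy $2O\sim(l-e_i)|_D$ for some $i$, and at most $9$ satisfy $3O\sim l|_D$. We choose one of the others. Then $D'\cong D$ is an elliptic quartic embedded by $|4O|$. The plane $\{u_1=0\}$ of $\Gamma$ cuts out $O+Z$ on $D'$. The points of $Z$ have classes $(l-e_i)|_D-O$, so they differ from $O$. The tangent plane $\{u_0=0\}$ of $\Sigma$ at $O$ meets $\Sigma$ in two lines, possibly equal. They cut out on $D'$ divisors of classes $l|_D-O$ and $5O-l|_D$, neither of which is $2O$. So $u_0$ vanishes on $D'$ to order exactly $2$ at $O$.

Let $u_2$ be the linear form with divisor $4O$. The functions $\xi=u_0/u_2$ and $\eta=u_1/u_2$ have poles only at $O$, of orders $2$ and $3$. After rescaling, they satisfy a Weierstrass equation
\[
\eta^2+\alpha_3\eta+c+\xi(\xi^2+\alpha_4\xi+\alpha_6\eta+\alpha_7)=0 .
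\]
Define $u_3$ by $u_3/u_2=-(\xi^2+\alpha_4\xi+\alpha_6\eta+\alpha_7)$. Then $O=[0:0:0:1]$, and $D'$ is the intersection of the two quadrics of (E) for $t=c$. In their pencil, $Q_c$ is the only member with tangent plane $\{u_0=0\}$ at $O$. Hence $\Sigma=Q_c$, and the assertion follows.
\end{proof}

\section{Reducible fibers of the horizontal boundary}

For the non-existence statements in Theorems B and C we may and do assume that $k=\C$, by the Lefschetz principle. Cohomology has integer coefficients unless otherwise stated.

\subsection{Topological restrictions}

Consider a del Pezzo completion. Since $H^i_c(V)=0$ for $i\leq5$, restriction gives isomorphisms
\begin{equation}\label{eq:iso}
H^i_c(X^\circ)\cong H^i_c(B^\circ),\qquad i\leq4 .
\end{equation}
Let $\bar\pi=\pi|_{B^\circ}$ and let $E^{p,q}=H^p_c(\A^1,R^q\bar\pi_*\Z)$ be the second page of its Leray spectral sequence. We write $t$ for a general point and $\mu_c$ for the local monodromy around $c$. The group $E^{2,1}$ is the group of coinvariants of $H^1(D_t)$. We denote its rank by $\rho$.

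\begin{lem}\label{lem:top}
The following hold.

a) For every $c\in\A^1$, specialization is an isomorphism $H^1(D_c)\to H^1(D_t)^{\mu_c}$.

b) On $H^1(D_t)$, we have $\sum_{c\in\A^1}\rk(\mu_c-1)=b_1(D_t)-\rho$.

c) The differential $d_2$ embeds $E^{0,2}=\bigoplus_c\ker(H^2(D_c)\to H^2(D_t))$ into $E^{2,1}$.
\end{lem}

\begin{proof}
By Kawamata--Viehweg vanishing, $R^i\pi_*\OO_X=0$ for $i>0$. The exponential sequence then gives $H^1(X)=H^1(B_f)=0$ and $H^2(X)=\Pic(X)$. So $H^1_c(X^\circ)=0$, and $H^2_c(X^\circ)$ is the kernel of $\Pic(X)\to H^2(B_f)$. This kernel consists of Cartier multiples of $B_f$. Since $\pi$ has a section \cite{GHS03}, these are multiples of the class of a fiber. Hence $H^2_c(X^\circ)=\pi^*H^2_c(\A^1)\cong\Z$.

The fibers of $\bar\pi$ are connected, because the general one is and $B^\circ$ is irreducible. By \eqref{eq:iso}, $H^1_c(B^\circ)=0$ and $E^{2,0}\to H^2_c(B^\circ)$ is an isomorphism. This gives c), as well as $E^{0,1}=E^{1,1}=0$. The vanishing of $E^{0,1}$ says that the maps in a) are injective. Their cokernels then embed into $E^{1,1}=0$. Assertion b) is the computation of the compactly supported Euler characteristic of $R^1\bar\pi_*\Z$.
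\end{proof}

\begin{lem}\label{lem:general}
If $D_t$ is reducible, then it has type $\mathrm{I}_2$, $\mathrm{III}$ or $\mathrm{IV}$, its components all have the same anti-canonical degree, and $\rho=0$.
\end{lem}

\begin{proof}
Since $B_h$ is prime, $D_t$ is reduced and monodromy permutes its components transitively. For types $\mathrm{III}$ and $\mathrm{IV}$ there is nothing more to prove. Let $D_t$ have type $\mathrm{I}_n$ with $n\geq2$, and let $\Theta$ be its dual graph.

Suppose that $\mu_c$ preserves the orientation of $\Theta$, so that it is a rotation of some order $e$. Let $B_\Delta$ be the preimage in $B^\circ$ of a small disc around $c$. The components of its normalization correspond to the vertices of $\Theta/\mu_c$. They are simply connected, being proper over a disc with general fiber $\PP^1$. Each edge of $\Theta/\mu_c$ corresponds to a branch of the curve of nodes. The normalization of this branch is a disc $N$, with two lifts to the normalization of $B_\Delta$. Attaching the cylinders $N\times[0,1]$ along these lifts gives a space over $B_\Delta$ with first homology group $H_1(\Theta/\mu_c)$. The map $H_1(\Theta)=H_1(D_t)\to H_1(B_\Delta)=H_1(D_c)$ factors through this group, so it is divisible by $e$. By Lemma \ref{lem:top} a), $e=1$.

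Thus each $\mu_c$ acts on $\Theta$ trivially or by a reflection. By Lemma \ref{lem:top} b), there is at most one reflection. By transitivity there is exactly one, and so $n=2$ and $\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorem B a)]
Let $X_c$ be smooth. Suppose first that $D_t$ is irreducible. By Lemma \ref{lem:top}, $D_c$ has at most $1+\rho$ components and $b_1(D_c)\geq\rho$. If $\rho=0$, then $D_c$ is integral, because $K_{X_c}$ is primitive. If $\rho>0$, then $H^1(\OO_{(D_c)_{\mathrm{red}}})\neq0$. By Serre duality, $K_{X_c}+(D_c)_{\mathrm{red}}$ is effective, so $D_c$ is reduced. The two inequalities then show that $D_c$ is integral or of type $\mathrm{I}_2$.

Suppose next that $D_t$ has $n\in\{2,3\}$ components, of degree $\delta=d/n$. They specialize to effective divisors $Z_i$ on $X_c$ with sum $D_c$. Here $Z_i^2=\delta-2$, and $Z_i\cdot Z_j=4-n$ for $i\neq j$. Since $\rho=0$, Lemma \ref{lem:top} c) shows that every component of $D_c$ is a rational linear combination of the $Z_i$.

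We claim that the $Z_i$ are prime. Otherwise $\delta\in\{2,3\}$ and one of them contains a $(-1)$-curve $C$. The classes $Z_i$ are nef on $X_t$, hence on $X_c$, and $\sum Z_i\cdot C=1$. So $C^2$ is a diagonal entry of the inverse of the matrix $(Z_i\cdot Z_j)$. For $(\delta,n)=(2,2),(3,2),(2,3)$, this entry equals $0,-\frac13,-\frac12$ respectively, a contradiction.

Thus $D_c$ is reduced with $n$ components, and $n$ divides $d$. If $n=3$, then $D_t$ has type $\mathrm{IV}$. So $b_1(D_c)=0$ by Lemma \ref{lem:top} a), and $D_c$ has type $\mathrm{IV}$ as well.
\end{proof}

\subsection{Examples}

The following examples, which are valid over $k$, prove Theorem B b) by Lemma \ref{lem:extend}. Together with Theorem A and Theorem B a), they give the first assertion of Theorem B. We denote by $\gamma\in k$ a general constant. In the first four examples, $X_0\cap V$ is a general level set of a function on $\A^3$, so it is smooth.

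\begin{example}[$d=2$]
Let $X^\circ\subset\PP(1,1,1,2)\times\A^1$ be the closure of
\[
V=\{z^2=ts^2+s(x^2+y)+y+\gamma\},\qquad\text{where }s=x+y^2 .
\]
Lemma \ref{lem:A3}, in the coordinates $s,y,z$, gives $V\cong\A^3$. The surface $B^\circ=\{z^2=x^2y^2+ty^4\}$ is integral, and smooth away from $\{y=z=0\}$. There the fibers of $X^\circ$ are smooth because of the term $x^3$. The curve $D_0=\{z=\pm xy\}$ has type $\mathrm{I}_2$, and $X_0$ is smooth at its second node because of the term $y^3$.
\end{example}

\begin{example}[$d=3$]
Let $X^\circ\subset\PP^3\times\A^1$ be the closure of
\[
V=\{3xyz-x^3+2ty^3+3z^2+3txy-y^2-x-y+t^2=\gamma\}.
\]
With $s=x+y^2$, this equation reads
\[
y=(t+y^3+\tfrac32xy)^2+3(z+\tfrac12xy)^2-s^3-s-\gamma .
\]
The two expressions in parentheses form a coordinate system of $\A^4$ together with $s$ and $y$. So $V\cong\A^3$. The surface $B^\circ=\{3xyz-x^3+2ty^3=0\}$ is integral, and smooth away from $\{x=y=0\}$. There the fibers of $X^\circ$ are smooth because of the term $z^2$. The curve $D_0$ has type $\mathrm{I}_2$, and $X_0$ is smooth at its second node because of the term $y^2$.
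\end{example}

\begin{example}[$d=4$]
For $\varepsilon\in\{0,1\}$, let
\[
X^\circ=\{w(v+z)=y^2+\varepsilon x^2+tz^2,\ \ zv=x^2+yw+\gamma w^2\}\subset\PP^4\times\A^1 .
\]
On $\{w=1\}$, eliminating $y$ and applying Lemma \ref{lem:A3} with $s=z$ gives $V\cong\A^3$. The surface $B^\circ$ is the union of the chart $\{z=1\}\cong\A^2$ and the section $\{x=y=z=0\}$, along which the fibers of $X^\circ$ are smooth. For $\varepsilon=0$, the general curve $D_t$ consists of two conics meeting in a single point, so it has type $\mathrm{III}$. For $\varepsilon=1$, the curve $D_0$ has type $\mathrm{I}_2$, and $X_0$ is smooth at its second node $\{x=y=v=w=0\}$.
\end{example}

\begin{example}[$d=5$]
In the notation of \S\ref{subsec:five}, put $N=e_{35}+\gamma e_{13}$. Let $X^\circ\subset\PP(\Lambda\oplus k)\times\A^1$ be defined by the Pfaffians of $M+wN$, $M\in\Lambda$, and the equation $M_{13}=tM_{45}$. By Lemma \ref{lem:cells} a),
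\[
V=\{m_{45}t=u-m_{34}(m_{45}u+p(m_{34}))-\gamma\},
\]
which is $\A^3$ by Lemma \ref{lem:A3}. The surface $B^\circ$ is the union of $\{xy=t\}$ and the section $e_{12}$, along which the fibers of $X^\circ$ are smooth since $N_{35}\neq0$. The curve $D_0$ has two components, which meet at $e_{12}$ and $e_{45}$, and $X_0$ is smooth at $e_{45}$ since $N_{13}\neq0$. So $D_0$ has type $\mathrm{I}_2$.
\end{example}

\begin{example}[$d=6$]
Take the family (N) with $\alpha=1$ and $r=x^2-1$. The fiber $Y_0$ is a smooth quadric blown up at three distinct points. The flopping curve is a $(-2)$-curve on it, so $Y^+_0\cong Y_0$. The surface $X_0$ is obtained by contracting the other line of $G_0$, and is smooth. The curve $D_0$ consists of the images of $R_0$ and of the flopped curve. They meet in two points, so $D_0$ has type $\mathrm{I}_2$.

Next apply Lemma \ref{lem:link} to $Q=\{yw=x^2-th^2\}$ and $T=\{h=0,\ w=1,\ t=x^3\}$. There is no flop, and $X^\circ$ contains two copies of $\A^3$. The first is the complement of the proper transform of $R=Q\cap\{w=0\}$, which is $\{hu=t-x^3\}$. The general curve $R_t$ consists of two lines through a point of $G_t$, and contracting $G_t$ makes them tangent. This gives type $\mathrm{III}$. The second is the complement of the image of $E$, which is $Q\setminus G=\{t=x^2-yw\}$. Contracting $G_t$ makes the three components of $E_t$ concurrent. This gives type $\mathrm{IV}$.
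\end{example}

\begin{rem}\label{rem:KR}
The Koras--Russell threefolds $\{z^2+x^3+ty^n+y=0\}$, $n=3,4$, are contractible but not isomorphic to $\A^3$ \cite{KML97}. Their closures in $\PP^3\times\A^1$ and $\PP(1,1,1,2)\times\A^1$ are smooth. The general boundary curves have type $\mathrm{IV}$ with $d=3$ and type $\mathrm{III}$ with $d=2$. The proof of Lemma \ref{lem:extend} applies to them. So any argument excluding the two cases left open in Theorem B has to distinguish these threefolds from $\A^3$.
\end{rem}

\section{Isotrivial boundaries in degree $4$ and proof of Theorem C}

The first part of Theorem C is contained in Propositions \ref{prop:nondiag} and \ref{prop:diag}. For the second, suppose that a completion realizes a diagonal pair $(S,D)$ with $j(D)\neq0,1728$, and that $D_t\cong D$ for general $t$. Monodromy acts on $H^1(D_t)$ through $\{\pm1\}$. We derive a contradiction in each of the two resulting cases.

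\subsection{Nontrivial monodromy}

Here $E^{2,1}=(\Z/2)^2$. By Lemma \ref{lem:top}, exactly one $\mu_c$ equals $-1$, so $\mu_\infty=-1$. Moreover $E^{0,2}=0$, since this group is torsion-free. So $R^2\bar\pi_*\Q$ is constant and $E^{1,2}$ is finite. It follows that
\[
\Pi:=H^3_c(X^\circ)\cong H^3_c(B^\circ)
\]
is a finite group of even order. Let $\partial X$ and $\partial B$ be the parts of $X$ and $B_h$ over a large circle. Let $\kappa\in\Pi$ be the coboundary of the canonical class $K\in H^2(\partial X)$.

\begin{lem}\label{lem:odd}
We have $\Pic(X_t)^{\mu_\infty}=\Z K$ and $\kappa\notin2\Pi$.
\end{lem}

\begin{proof}
Let $U$ be the part of $X$ over the disc bounded by the circle, with small open conical neighborhoods of the singular points $P$ removed. Its boundary consists of $\partial X$ and the links $L_P$, and $H^3(U,\partial U)=\Pi$. Moreover, $U$ is a deformation retract of $X^\circ_{\mathrm{reg}}$. Since $V$ is contractible, duality gives $H_i(U)\cong H^{6-i}_c(B^\circ\cap X^\circ_{\mathrm{reg}})$ for $i>0$. Thus $H_1(U)=0$ and $H_2(U)=\Z$. Consequently $H^2(U)=\Z[B^\circ]=\Z K$ and $H^3(U)$ is torsion-free. As $\Pi$ is finite, we obtain an exact sequence
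\[
\Z K\longrightarrow H^2(\partial X)\oplus\bigoplus_PH^2(L_P)\longrightarrow\Pi\longrightarrow0 .
\]
Hence $H^2(\partial X)=\Pic(X_t)^{\mu_\infty}$ has rank one, so it equals $\Z K$. It follows that $\Pi\cong\bigoplus_PH^2(L_P)$, with $\kappa$ corresponding to $-(K|_{L_P})_P$.

The index one cover of a terminal threefold point is an isolated hypersurface singularity \cite[\S5.3]{KM98}, so its link is simply connected \cite{Mil68}. Therefore the finite group $H^2(L_P)$ is cyclic, generated by $K$. One of these groups has even order, so $\kappa\notin2\Pi$.
\end{proof}

The ten conic classes of $X_t$ form five pairs $\{f,-K-f\}$, and the corresponding five classes $\pm(2f+K)$ are an orthogonal basis of $K^\perp\otimes\Q$. Choose a pair whose orbit under $\mu_\infty$ has odd length $e$. If $\mu_\infty^ef=f$, then $\sum_{0\leq i<e}\mu_\infty^i(2f+K)$ is a nonzero invariant class in $K^\perp$, contrary to Lemma \ref{lem:odd}. Hence $\mu_\infty^ef=-K-f$.

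After a suitable base change $t=\tau^{-n}$, the family $D_t$ becomes a product near $\tau=0$. The restrictions of the classes of $\Pic(X_t)$, and the four square roots of $L=-K|_{D_t}$, become algebraic functions of $\tau$ with values in $\Pic(D)$. By properness they have limits at $\tau=0$, which we indicate by a bar. The action of the deck transformation on $\Pic^2(D)$ also has a limit $\theta$. Since $\mu_\infty=-1$ on $H^1(D_t)$, it is an involution of the form $x\mapsto x_0-x$ with $x_0\in\Pic^4(D)$. As $e$ is odd, $\theta(\bar f)=\bar L-\bar f$, so $x_0=\bar L$. Thus $\theta$ fixes the four square roots of $\bar L$, and $\mu_\infty$ fixes those of $L$.

Therefore $L$ is the square of a line bundle over a punctured disc at infinity, and $K|_{\partial B}\in2H^2(\partial B)$. Since \eqref{eq:iso} is compatible with coboundaries, $\kappa\in2\Pi$. This contradicts Lemma \ref{lem:odd}.

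\subsection{Trivial monodromy}

\begin{lem}
The threefold $X^\circ$ is smooth. It is defined in $\PP^4\times\A^1$ by equations \eqref{eq:normalform} with $a_i\in\C$ and $b_i,c_0,c_1\in\C[t]$, and $B^\circ=\{w=0\}\cong D\times\A^1$.
\end{lem}

\begin{proof}
Let $\tilde B$ be a resolution of $B^\circ$. By Kodaira's classification, each fiber of $\tilde B$ consists of a smooth elliptic curve $E_c$, with some multiplicity, and trees of rational curves. This multiplicity is the index of $H^1(E_c)$ in $H^1(D_t)$. By Lemma \ref{lem:top} a), it equals one and $H^1(D_c)\cong H^1(E_c)$. So the relatively minimal model of $\tilde B$ is smooth over $\A^1$, hence equal to $D\times\A^1$. The map $E^{2,1}\to H^3_c(\tilde B)$ is then injective, so $d_2=0$. By Lemma \ref{lem:top} c), every $D_c$ is irreducible.

Since $E_c\to(D_c)_{\mathrm{red}}$ is an isomorphism on $H^1$, it is birational, and the rational curves in the fibers of $\tilde B$ are contracted in $B^\circ$. As $t-c$ is a uniformizer along $E_c$, the surface $B^\circ$ is regular in codimension one. It is also Cohen--Macaulay \cite[Corollary 5.25]{KM98}. So it is normal, and $B^\circ\cong D\times\A^1$.

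A smooth $\Q$-Cartier divisor on a terminal threefold is Cartier, by the usual cyclic cover argument (see \cite[\S1.3]{DKN24}). Hence $X^\circ$ is smooth. The restriction of $\OO(B^\circ)$ to $B^\circ$ is pulled back from $D$, and $H^1(X^\circ,\OO(nB^\circ))=0$ for $n\geq0$. So the quotient of $\bigoplus_{n\geq0}H^0(X^\circ,\OO(nB^\circ))$ by the equation $w$ of $B^\circ$ is $\C[t][x_1,\dots,x_4]/(\sum x_i^2,\sum a_ix_i^2)$. Lifting generators and relations, and completing squares, gives the equations.
\end{proof}

We may assume that $(X_0,D_0)=(S,D)$. For a diagonal pair, every quadric containing $S$ whose restriction to $\{w=0\}$ is singular is itself singular. Hence $b_i(0)=0$ for all $i$. If all $b_i$ were identically zero, then $x\mapsto-x$ would act on $V$. It would act freely, since a point of $V$ with $x=0$ would be singular. This is impossible, as $V$ has Euler characteristic $1$. Therefore
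\[
m:=\max\{\deg c_0,\ \deg c_1,\ 2\deg b_1,\dots,2\deg b_4\}\geq2 .
\]

Make the base change $t=s^2$ and extend the family over $s=\infty$ by means of the coordinates $s^{-m}x_i$ and $w$. We obtain a threefold $\hat X\to\PP^1$ to which the involution $s\mapsto-s$ lifts. It is smooth along $\hat B=D\times\PP^1$, and the normal bundle of $\hat B$ has degree $-m$ on the factor $\PP^1$. The fiber $Z$ over $s=\infty$ is an intersection of two quadrics with smooth hyperplane section $D$. By the choice of $m$ it is not a cone. So $Z$ is a Du Val del Pezzo surface, and $H^3(Z,\Q)=0$.

\begin{lem}
We have $m=2$.
\end{lem}

\begin{proof}
Let $\alpha\in H^1(D)$ be a primitive class. Its image under the Gysin map $H^1(\hat B)\to H^3(\hat X,\Q)$ is invariant under the involution and vanishes on $Z$. So it comes from an invariant class in $H^3_c(\hat X\setminus Z,\Q)$, that is, from a class $\xi\in H^3_c(X^\circ,\Q)$. By the self-intersection formula, its restriction to $\hat B$ is $-m\,\alpha\times[\mathrm{pt}]$. Since the base change has degree $2$, we get $\xi|_{B^\circ}=-\frac m2\,\alpha\times[\mathrm{pt}]$. By \eqref{eq:iso}, the class $\frac2m\xi$ is integral.

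On the other hand, the image of $\xi$ in $H^3(X^\circ,\Q)$ is the Gysin image of $\alpha$. The Gysin map $H^1(B^\circ)\to H^3(X^\circ)$ is an isomorphism, because $V$ is contractible. So $\frac2m\alpha$ is integral, and $m$ divides $2$.
\end{proof}

Thus each $b_i$ is a constant multiple of $t$, and the equations of $V$ have degree $2$ in $(x_1,\dots,x_4,t)$. Homogenizing them with respect to $w$ gives an intersection of two quadrics $W\subset\PP^5$, with $W\cap\{w=0\}\cong Z$ and $W\setminus Z=V$. Every quadric containing $W$ has the form
\[
q(x,t)+\gamma_1tw+\gamma_0w^2 .
\]
The threefold $W$ is normal, $\Cl(W)$ is generated by $Z$, and $H^i(W)\cong H^i(Z)$ for $i\leq4$. By the Lefschetz theorem for complete intersections, $b_2(W)=1$, so $Z$ has Picard rank one. The Du Val quartic del Pezzo surfaces of Picard rank one have Segre symbol $[(41)]$ or $[(21)(11)]$, see \cite[\S8.6]{Dol12}. In both cases, every singular quadric containing the surface has rank $3$.

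We have $b_3(W)=0$, whereas a smooth intersection of two quadrics in $\PP^5$ has $b_3=4$. So $W$ has a singular point $p$, which lies on $Z$. Since $W\cap\{t=w=0\}=D$ is smooth, $t(p)\neq0$. Some quadric containing $W$ is singular at $p$. For this quadric, differentiating with respect to $w$ gives $\gamma_1=0$, and $q$ is singular, hence of rank $3$. So the quadric has rank at most $4$, and it can be written as $\ell_1\ell_2-\ell_3\ell_4$ with nonzero linear forms $\ell_i$. The hyperplane section $W\cap\{\ell_1=0\}$ is then not a prime divisor. This contradicts the fact that its class generates $\Cl(W)$, and completes the proof of Theorem C.

\begin{rem}
The question in \cite[\S2.2]{DKN24} also allows $(S,D)$ to be the fiber over $\infty$, but this never happens. Indeed, $H^2(X)\cong H^2(B_h\cup B_f)$ has rank $2$. If $(X_\infty,D_\infty)=(S,D)$, then the map $H^2_c(S\setminus D)\to H^2(S)$, which has rank $5$, would factor through this group.
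\end{rem}

\end{document}
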